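\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cl}[1]{\mathcal{#1}}

\begin{document}
\title{Vector functionals and ampliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anoussis, Ozawa and Todorov proved that, on a von Neumann algebra or a CSL
algebra, the norm of a vector functional dominates the squared distance from its
pair of vectors to the pairs separated by an invariant projection.
We give one short proof for both classes, using only trace class duality and
the spectral theorem. It also covers every weak* closed algebra containing a masa.
We include a short proof of their characterisation of the scaled estimate
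for two subspaces in generic position.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{s_intro}

Invariant subspaces determine which vector functionals vanish on a unital operator
algebra: the functional of a pair of vectors does so precisely when some invariant
subspace contains the first vector and is orthogonal to the second.
Anoussis, Ozawa and Todorov \cite{aot} found a quantitative form of this fact for
von Neumann algebras and for CSL algebras. In this note we deduce their theorem
from the qualitative fact itself, applied to an ampliation of the algebra.

Let $H$ be a Hilbert space, not necessarily separable, and let
$\cl A\subseteq \cl B(H)$ be an algebra containing $I$. We write $L^{\perp} = I - L$ for a
projection $L$, and $\Lat\cl A$ for the set of projections $L$ with
$L^{\perp}\cl A L = \{0\}$. For $x,y\in H$, put $\omega_{x,y}(T) = (Tx,y)$ and
$$m_{\cl A}(x,y) = \inf_{L\in \Lat\cl A}\left(\|L^{\perp}x\|^2 + \|Ly\|^2\right).$$
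In the terminology of \cite{aot}, $\cl A$ has \emph{property (V)} if
\begin{equation}\label{eq_V}
m_{\cl A}(x,y)\leq \|\omega_{x,y}|_{\cl A}\|, \qquad x,y\in H.
\end{equation}
A \emph{CSL algebra} is the algebra $\Alg\cl L$ of all operators leaving invariant the
members of a strongly closed lattice $\cl L$ of commuting projections.

The main result of \cite{aot} is that von Neumann algebras and CSL algebras have
property (V), and it is proved there by two unrelated arguments.
For von Neumann algebras \cite[Theorem 2.5]{aot}, a series of reductions leads to vectors in the
positive cone of the standard form, where the general form of the Powers--St\o rmer
inequality \cite{ps} applies. This case is a version of an inequality of Fuchs and
van de Graaf \cite{fg}; the proof of the latter for von Neumann algebras in \cite{vl} also
uses the standard form, as do the extensions of the Powers--St\o rmer inequality
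in \cite{og,fr}. For CSL algebras \cite[Theorem 2.6]{aot}, Hopenwasser's interpolation
theorem \cite{hop} is applied twice to handle finite lattices, and both sides of
(\ref{eq_V}) are then approximated.

The proof in Section \ref{s_v} treats the two classes together. It needs no standard
form, no Powers--St\o rmer inequality, no interpolation theorem and no finite
approximation. A cyclic subspace of the ampliation gives (\ref{eq_V}) with an extra
factor $2$, in a form that allows the vectors to be perturbed, and an explicit
perturbation then removes the factor. Section \ref{s_two} contains a short proof of the
remaining theorem of \cite{aot}.

Several of the ingredients have precedents. Passing from invariant projections to their
averages, and compressing to a reducing subspace, are steps in
\cite[Lemmas 2.1 and 2.3]{aot}. For algebras containing a masa (a maximal abelian
selfadjoint algebra), the substance of Lemma \ref{l_comp} goes back to Arveson's study of
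ampliations and of the convex hull of a lattice \cite{a}; see also \cite[Chapter 22]{dav}.
We prove it directly. Correcting a vector functional by vectors from an orthogonal
summand is a familiar device in the theory of dual algebras \cite{bfp}.
Our contribution is to combine these ideas in inequality (\ref{eq_pert}) and to derive
(\ref{eq_V}) from it.

\smallskip

The two classes of algebras enter the proof through one common feature.
Write $\cl D = \cl A\cap \cl A^*$ for the diagonal of $\cl A$. Since $\cl D$ is selfadjoint,
$\Lat\cl A$ lies in the commutant $\cl D'$. Consider the condition
\begin{equation}\label{eq_corner}
E\cl A F\subseteq \cl A \quad \mbox{for all projections } E,F\in \cl D' \mbox{ with } EF = 0.
\end{equation}
A von Neumann algebra satisfies (\ref{eq_corner}) because $\cl D' = \cl A'$, so that
$E\cl A F = \{0\}$. A CSL algebra $\cl A = \Alg\cl L$ satisfies it because
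$\cl L\subseteq \cl D$, so that $E,F\in \cl D'\subseteq \cl L'\subseteq \cl A$.
Likewise, if $\cl A$ contains a masa $\cl M$, then
$\cl D'\subseteq \cl M' = \cl M\subseteq \cl A$ and (\ref{eq_corner}) holds.
Von Neumann algebras and CSL algebras are weak* closed.

Let $K = H\oplus H\oplus\cdots$ and $A^{(\infty)} = A\oplus A\oplus\cdots\in \cl B(K)$.
Trace class duality will be used in the following standard form. If $\cl A$ is weak* closed,
$u,v\in H$ and $r > \|\omega_{u,v}|_{\cl A}\|$, then there are $\xi,\eta\in K$ with
\begin{equation}\label{eq_dual}
\|\xi\|^2 = \|\eta\|^2 < r \quad\mbox{and}\quad (Au,v) = (A^{(\infty)}\xi,\eta), \quad A\in \cl A.
\end{equation}
Indeed, $\cl A$ is the dual of the quotient of the trace class by the preannihilator of
$\cl A$, so $\omega_{u,v}$ agrees on $\cl A$ with $\tr(\,\cdot\, R)$ for some $R$ with $\|R\|_1 < r$.
If $R = \sum_n s_n(\,\cdot\,,f_n)e_n$ is its Schmidt decomposition, take
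$\xi = (\sqrt{s_n}\,e_n)_n$ and $\eta = (\sqrt{s_n}\,f_n)_n$.

\section{Validity of property (V)}\label{s_v}

In the two lemmas below, $\cl A\subseteq \cl B(H)$ is a weak* closed unital algebra satisfying
(\ref{eq_corner}). We identify $H$ with the first summand of $H\oplus K$, and write
$\tilde{A} = A\oplus A^{(\infty)}$.

\begin{lemma}\label{l_comp}
Let $Q$ be a projection on $H\oplus K$ whose range is invariant under $\tilde{A}$ for every
$A\in \cl A$. Then
$$m_{\cl A}(x,y)\leq \|Q^{\perp}x\|^2 + \|Qy\|^2, \qquad x,y\in H.$$
\end{lemma}

\begin{proof}
Let $B$ be the compression of $Q$ to $H$, so that $0\leq B\leq I$ and $(Bh,h) = \|Qh\|^2$ for
$h\in H$. Let $L_s$ be the spectral projection of $B$ for the interval $(s,1]$.
By the spectral theorem, $B = \int_0^1 L_s\,ds$ weakly, and hence
\begin{equation}\label{eq_av}
\|Q^{\perp}x\|^2 + \|Qy\|^2 = \int_0^1\left(\|L_s^{\perp}x\|^2 + \|L_sy\|^2\right)ds.
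\end{equation}
It therefore suffices to show that $L_s\in \Lat\cl A$ for $0 < s < 1$.
As $\cl D$ is selfadjoint, $Q$ commutes with $\tilde{D}$ for every $D\in \cl D$. Thus $B$ and all
the $L_s$ belong to $\cl D'$. For a von Neumann algebra, this ends the proof.

In general, let $A\in \cl A$ and $s < t < 1$. By (\ref{eq_corner}), the operator
$C = L_s^{\perp}AL_t$ is in $\cl A$, so $Q\tilde{C}^* = Q\tilde{C}^*Q$.
If $h\in L_s^{\perp}H$ and $\|h\|\leq 1$, then $C^*h\in L_tH$ and
$$t\|C^*h\|^2 \leq \|QC^*h\|^2 \leq \|C\|^2\|Qh\|^2 \leq s\|C\|^2.$$
Taking the supremum over $h$ gives $t\|C\|^2\leq s\|C\|^2$, so $C = 0$.
Since $L_t\to L_s$ strongly as $t\downarrow s$, we obtain $L_s^{\perp}AL_s = 0$.
\end{proof}

\begin{lemma}\label{l_pert}
For all $x,y,u,v\in H$,
\begin{equation}\label{eq_pert}
m_{\cl A}(x,y)\leq \|x-u\|^2 + \|y-v\|^2 + 2\|\omega_{u,v}|_{\cl A}\|.
\end{equation}
\end{lemma}

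\begin{proof}
Let $r > \|\omega_{u,v}|_{\cl A}\|$ and choose $\xi,\eta$ as in (\ref{eq_dual}). Let $Q$ be the
projection onto the closure of $\{\tilde{A}(u\oplus\xi) : A\in \cl A\}$. This subspace is
invariant, contains $u\oplus \xi$ and, by (\ref{eq_dual}), is orthogonal to $v\oplus(-\eta)$.
Hence
$$Q^{\perp}x = Q^{\perp}\big((x-u)\oplus(-\xi)\big), \qquad Qy = Q\big((y-v)\oplus\eta\big).$$
Lemma \ref{l_comp} gives $m_{\cl A}(x,y)\leq \|x-u\|^2 + \|y-v\|^2 + 2r$, and we let $r$ decrease
to $\|\omega_{u,v}|_{\cl A}\|$.
\end{proof}

\begin{theorem}\label{th_main}
Every weak* closed unital algebra $\cl A\subseteq \cl B(H)$ satisfying {\rm (\ref{eq_corner})} has
property (V). In particular, this is so for all von Neumann algebras, all CSL algebras and
all weak* closed algebras containing a masa.
\end{theorem}

\begin{proof}
Fix $x,y\in H$ and $0 < t < 1$. Given $L\in \Lat\cl A$, put
$$u = Lx + tL^{\perp}x, \qquad v = tLy + L^{\perp}y.$$
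Let $A\in \cl A$. Since $L^{\perp}AL = 0$, we have $(Au,v) = t(A_tx,y)$, where
$$A_t = A - (1-t)LAL^{\perp} = tA + (1-t)(LAL + L^{\perp}AL^{\perp}).$$
The first expression and (\ref{eq_corner}) show that $A_t\in \cl A$; the second shows that
$\|A_t\|\leq \|A\|$. Thus $\|\omega_{u,v}|_{\cl A}\|\leq t\|\omega_{x,y}|_{\cl A}\|$, and
Lemma \ref{l_pert} yields
$$m_{\cl A}(x,y)\leq (1-t)^2\left(\|L^{\perp}x\|^2 + \|Ly\|^2\right) + 2t\|\omega_{x,y}|_{\cl A}\|.$$
Take the infimum over $L$, rearrange and divide by $2t$ to get
$$(1 - t/2)\,m_{\cl A}(x,y)\leq \|\omega_{x,y}|_{\cl A}\|.$$
Letting $t\to 0$ proves (\ref{eq_V}).
\end{proof}

\begin{remark}
If only von Neumann algebras are of interest, the polar decomposition of normal functionals
can replace the perturbation. Write $(Ax,y) = \varphi(UA)$, $A\in\cl A$, where $U\in \cl A$ is a
partial isometry and $\varphi$ is a positive functional of norm $\|\omega_{x,y}|_{\cl A}\|$.
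Let $\pi$ be the GNS representation of $\varphi$, with cyclic vector $\xi$, and let $Q$ be the
projection onto the closure of $\{Ax\oplus\pi(A)\xi : A\in \cl A\}$. Then $Q$ fixes $x\oplus\xi$,
annihilates $y\oplus(-\pi(U)^*\xi)$ and commutes with every $A\oplus\pi(A)$. Therefore
$$\|Q^{\perp}x\|^2 + \|Qy\|^2 = \|Q^{\perp}\xi\|^2 + \|Q\pi(U)^*\xi\|^2
\leq \|\xi\|^2 = \|\omega_{x,y}|_{\cl A}\|.$$
The compression of $Q$ to $H$ lies in $\cl A'$, so (\ref{eq_av}) gives (\ref{eq_V}).
\end{remark}

\begin{remark}
It is observed in \cite{aot} that, for a CSL algebra, property (V) implies Hopenwasser's
criterion for unit vectors $x,y$: some contraction in $\cl A$ maps $x$ to $y$ if and only if
$\|L^{\perp}y\|\leq\|L^{\perp}x\|$ for all $L\in\Lat\cl A$. As noted there, this did not give a
new proof, because the criterion had been used to establish (V).
With Theorem \ref{th_main}, the deduction becomes independent of \cite{hop}.
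\end{remark}

\section{Validity and violation of property (V')}\label{s_two}

The scaled form of (\ref{eq_V}), called \emph{property (V')} in \cite{aot}, asks for a constant
$c > 0$ such that $m_{\cl A}(x,y)\leq c\|\omega_{x,y}|_{\cl A}\|$ for all $x,y\in H$.

Let $N,M\subseteq H$ be closed subspaces in generic position, which means that each of
$N,N^{\perp}$ meets each of $M,M^{\perp}$ only in $0$. Let $P_N$ and $P_M$ be their projections,
and let $\cl A$ be the algebra of all operators leaving both invariant. The angle between $N$
and $M$ is called positive when $N+M$ is closed. The next result is \cite[Theorem 3.4]{aot}.
The idea of using a similarity for its first half is taken from that paper; we avoid the
matrix model for the two subspaces.

\begin{theorem}\label{th_two}
Property (V') holds for $\cl A$ exactly when $N + M$ is closed.
\end{theorem}

\begin{proof}
Suppose that $N+M$ is closed. By generic position, the addition map $S$ from the external
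direct sum $N\oplus M$ to $H$ is invertible, and $\cl A = S\cl R S^{-1}$ for the von Neumann
algebra $\cl R = \cl B(N)\oplus \cl B(M)$. Rescale $S$ so that $\|S\| = \|S^{-1}\| =: k$.
Given $E\in \Lat\cl R$, let $L\in\Lat\cl A$ be the projection onto the range of $SE$.
From $L^{\perp}SE = 0$ and $E^{\perp}S^{-1}L = 0$ we get
$$\|L^{\perp}x\|\leq k\|E^{\perp}S^{-1}x\|, \qquad \|Ly\|\leq k\|ES^*y\|.$$
Hence, by Theorem \ref{th_main},
$$m_{\cl A}(x,y)\leq k^2 m_{\cl R}(S^{-1}x,S^*y)\leq k^2\|\omega_{S^{-1}x,S^*y}|_{\cl R}\|
\leq k^4\|\omega_{x,y}|_{\cl A}\|.$$

Now suppose that $N+M$ is not closed. Then $P_M^{\perp}$ is not bounded below on $N$, so there
are unit vectors $x_n\in N$ with $P_M^{\perp}x_n\to 0$. Choose non-zero vectors $y_1\in N^{\perp}$
and $y_2\in M^{\perp}$, and put $y = y_1+y_2$. For $A\in \cl A$,
$$(Ax_n,y) = (Ax_n,y_2) = (AP_M^{\perp}x_n,y_2),$$
and so $\|\omega_{x_n,y}|_{\cl A}\|\to 0$.

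On the other hand, every non-zero $L\in\Lat\cl A$ dominates $P_N$ or $P_M$. To see this, take
$0\neq h\in LH$. As $N\cap M = \{0\}$, we may assume by symmetry that $h\notin M$.
For each $e\in N$, the operator $(\,\cdot\,,P_M^{\perp}h)e$ is in $\cl A$ and maps $h$ to
$\|P_M^{\perp}h\|^2e$; thus $N\subseteq LH$. Consequently,
$$m_{\cl A}(x_n,y)\geq \min\left\{1,\|P_Ny_2\|^2,\|P_My_1\|^2\right\}$$
for all $n$. The right hand side is positive since $N^{\perp}\cap M^{\perp} = \{0\}$, and (V') fails.
\end{proof}

\end{document}
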